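\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{TheoremA}{Theorem A}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\pom{\partial\Omega}
\def\eps{\varepsilon}

\title[Strict convexity and the oblique problem]{Strict Convexity and Sharp Boundary $C^{2,\alpha}$ Regularity for the Oblique Boundary Value Problem of Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convex solutions of $\det D^2u=f$ in $\Om\subset\R^n$, $D_\beta u=\phi$ on $\pom$, where $n\ge3$, $f\in C^\alpha$ and $\beta,\phi\in C^{1,\alpha}$. Jian and Tu proved that $u$ is $C^{2,\alpha}$ at a boundary point where it grows at most quadratically. On a flat part of the boundary we replace this assumption by strict convexity at the point, which is also necessary. This is possible exactly when $\alpha\ge\frac{n-2}{n+2}$. For smaller $\alpha$ we find the sharp additional assumption, namely that the trace of $u$ is $C^{1,\gamma}$ with $\gamma>1-\frac{2\alpha}{n-2}$. Examples show that flatness cannot be omitted.
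\end{abstract}

\maketitle

\noindent{\bf Key Words:} Monge-Amp\`ere equation, oblique derivative, strict convexity, Schauder regularity

\noindent{\bf AMS Mathematics Subject Classification:} 35J96, 35J25, 35B65.

\section{Introduction}

Throughout the paper $n\ge3$, $\alpha\in(0,1)$, and $\Om\subset\R^n$ is a bounded convex domain with $C^{1,\alpha}$ boundary and inner normal $\nu$. We study the problem
\begin{equation}\label{eq:main}
\det D^2u=f(x)\ \text{ in }\Om,\qquad D_\beta u=\phi(x)\ \text{ on }\pom,
\end{equation}
where $f\in C^\alpha(\bar\Om)$ is positive on $\bar\Om$, $\phi\in C^{1,\alpha}(\bar\Om)$, and $\beta\in C^{1,\alpha}(\pom;\R^n)$ satisfies $\beta\cdot\nu>0$. A solution is a convex function $u\in C(\bar\Om)$ that solves the equation in the Aleksandrov sense and has one-sided derivative $\phi(x)$ in the direction $\beta(x)$ at every $x\in\pom$.

For smooth data on uniformly convex domains, the Neumann problem $\beta=\nu$ was solved by Lions, Trudinger and Urbas \cite{LTU}. Wang \cite{W} obtained generalized solutions for oblique fields, and Urbas \cite{U} obtained classical solutions when $\beta$ is $C^1$ close to $\nu$. Recently Lyu \cite{Ly} proved global $C^{2,\alpha}$ regularity for the Neumann problem on uniformly convex $C^{2,1}$ domains, with $f\in C^\alpha$ and $\phi\in C^{1,1}$.

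In general, however, solutions of \eqref{eq:main} can be singular even if all the data are smooth, so an assumption on $u$ is needed. We write $u\in C^{2,\alpha}(x_0)$ if $u$ differs from a quadratic polynomial by $O(|x-x_0|^{2+\alpha})$. Jian and Tu proved the following.

\begin{TheoremA}[{\cite[Theorem 1.2]{JT}}]
Let $u$ be a solution of \eqref{eq:main} and $x_0\in\pom$. If there are $p\in\partial u(x_0)$ and $C>0$ such that
\begin{equation}\label{eq:qg}
u(x)-u(x_0)-p\cdot(x-x_0)\le C|x-x_0|^2\quad\text{for all }x\in\pom,
\end{equation}
then $u\in C^{2,\alpha}(x_0)$.
\end{TheoremA}

Condition \eqref{eq:qg} is already a bound for the tangential second derivatives. In the interior, Caffarelli \cite{C1,C2} needs only strict convexity, and all the singular solutions in \cite[Section 9]{JT} are affine on a segment. We say that $u$ is \emph{strictly convex at $x_0$} if it is not affine on any segment in $\bar\Om$ with endpoint $x_0$. It is natural to ask whether this qualitative property can replace \eqref{eq:qg}. We answer this question for every $\alpha$ when $\pom$ is \emph{flat near $x_0$}, that is, when it coincides with a hyperplane in a neighborhood of $x_0$.

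\begin{Theorem}\label{thm:1}
Let $u$ be a solution of \eqref{eq:main}, and let $\pom$ be flat near $x_0$. Suppose that
\[
\alpha\ge\frac{n-2}{n+2}.
\]
Then $u\in C^{2,\alpha}(x_0)$ if and only if $u$ is strictly convex at $x_0$.
\end{Theorem}

\begin{Theorem}\label{thm:2}
Let $u$ be a solution of \eqref{eq:main}, let $\pom$ be flat near $x_0$, and let $\alpha<\frac{n-2}{n+2}$. Suppose that $u$ is strictly convex at $x_0$ and that $u|_{\pom}$ is $C^{1,\gamma}$ near $x_0$ for some $\gamma>1-\frac{2\alpha}{n-2}$. Then $u\in C^{2,\alpha}(x_0)$.
\end{Theorem}

No structure or smallness condition is imposed on $\beta$. The next theorem shows that both exponents are optimal and that flatness cannot be omitted.

\begin{Theorem}\label{thm:3}
\begin{enumerate}
\item[(i)] Let $\alpha<\frac{n-2}{n+2}$, let $\pom$ be smooth, and let $x_0\in\pom$ be any point, flat or not. There is a solution of \eqref{eq:main} with $f=1$, $\beta=\nu$ and $\phi\in C^{1,\alpha}$ which is strictly convex on $\bar\Om$, has trace in $C^{1,1-\frac{2\alpha}{n-2}}(\pom)$, and is not in $C^{2,\alpha}(x_0)$.
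\item[(ii)] Let $n\ge4$, and suppose that some line tangent to $\pom$ at $x_0$ meets $\bar\Om$ only at $x_0$. There is a solution with smooth $f,\beta,\phi$ which is strictly convex at $x_0$ and is not in $C^{2,\alpha}(x_0)$.
\item[(iii)] Let $n\ge3$ and $\alpha,\eps\in(0,1)$. There are a strictly convex $C^{1,\alpha}$ domain $\Om$, a point $x_0\in\pom$, and a solution with $f=1$ and smooth $\beta,\phi$ with the following properties. It is strictly convex on $\bar\Om$, it satisfies \eqref{eq:qg} with the exponent $2-\eps$ in place of $2$, and it is not $C^{1,\eps}$ at $x_0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (iii), in the full generality of Theorem A the exponent $2$ cannot be lowered, even for strictly convex solutions. We do not settle every case of a curved $C^{1,1}$ boundary with $\alpha\ge\frac{n-2}{n+2}$. In particular, we leave open whether strict convexity on all of $\bar\Om$ suffices there, and whether strict convexity at $x_0$ suffices when $n=3$.
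\end{Remark}

We prove Theorems \ref{thm:1} and \ref{thm:2} by establishing \eqref{eq:qg} and then applying Theorem A. The data cannot be differentiated twice, so we compare the values of $u$ at three collinear points. Arguments of this type for semiconcavity go back to Ishii and Lions \cite{IL}. Hung, Liu and Trudinger \cite{HLT} recently introduced a three-point maximum principle which gives interior second derivative estimates for Monge-Amp\`ere equations with Dini continuous right-hand side. Lemma \ref{lem:int} below is a tangential version of their principle. What is new here is its combination with the oblique condition, through barriers that reach the critical exponent.

Section \ref{sec:pre} contains the normalization, and Section \ref{sec:3pt} the three-point inequalities. In Section \ref{sec:pog} we use a cutoff of Pogorelov type \cite{P} to obtain the tangential H\"older exponent $\frac{1+\alpha}2$ for the gradient. In Section \ref{sec:qg} we show that any exponent larger than $1-\frac{2\alpha}{n-2}$ improves to $1$. These two numbers coincide when $\alpha=\frac{n-2}{n+2}$, and the small extra gain needed in this case is Proposition \ref{prop:crit}. Theorem \ref{thm:3} is proved in Section \ref{sec:ex}.

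\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:qg} we assume that $x_0=0$, that $\Om\subset\{x_n>0\}$, that $\pom$ coincides with $\{x_n=0\}$ near $0$, and that $u$ is strictly convex at $0$. Dividing the boundary condition by $\beta_n$, we have $\beta_n=1$ near $0$. We write $x=(x',x_n)$ and $B_r^+=\{|x|\le r,\ x_n\ge0\}$. Positive constants $c,C$ may depend on the data and on $u$. The notation $a\approx b$ means $ca\le b\le Ca$.

\begin{Lemma}\label{lem:norm}
There is $R\in(0,1)$ such that $u$ is Lipschitz in $B_{3R}^+$ and $C^2$ in $B_{3R}^+\cap\{x_n>0\}$. After an affine function is subtracted from $u$,
\begin{equation}\label{eq:norm}
u(0)=0,\qquad u>0\ \text{ in }\bar\Om\setminus\{0\},\qquad\phi(0)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $z\in\Om$ be close to $0$ and $p\in\partial u(z)$. We can move a fixed distance from $z$ horizontally or upwards, so $|p'|\le C$ and $p_n\le C$. We can also write $z=y+z_n\beta(y)$ with $y_n=0$. Convexity on the segment $[y,z]$ gives $p\cdot\beta(y)\ge\phi(y)$, and hence $p_n\ge-C$. Thus $u$ is Lipschitz near $0$.

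Taking $z=\tau\beta(0)$ and letting $\tau\to0$, we find $p\in\partial u(0)$ with $p\cdot\beta(0)=\phi(0)$. Subtracting $u(0)+p\cdot x$ gives \eqref{eq:norm}, by strict convexity at $0$.

Let $\Sigma$ be the contact set of $u$ with a supporting plane at $z$. Its diameter tends to zero as $z\to0$, since otherwise $u$ would be affine on a segment issuing from $0$. So for $z$ close to $0$, the set $\Sigma$ meets $\pom$ only in $\{x_n=0\}$. It has an extreme point with $x_n>0$, and this point lies in $\Om$. By \cite{C1}, a contact set with an interior extreme point is a single point. Hence $u$ is strictly convex in $\Om$ near $0$, and it is $C^{2,\alpha}_{loc}$ there by \cite{C2}.
\end{proof}

Let $\Lambda$ be the Lipschitz constant of $u$ in $B_{3R}^+$. A \emph{triple} is $T=(z,v,t)$ with $z\in B_R^+$, $v\in\R^{n-1}\times\{0\}$, $0<|v|\le R$ and $t\in[0,1]$. We put
\[
x=z+(1-t)v,\qquad y=z-tv,\qquad L=|v|,\qquad\theta=t(1-t),
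\]
and $\Delta=tu(x)+(1-t)u(y)-u(z)$. Then
\begin{equation}\label{eq:lip}
0\le\Delta\le2\Lambda\theta L .
\end{equation}
For $k\in[0,1)$ we say that $(P_k)$ holds if there are $r>0$ and $C_k\ge1$ such that
\begin{equation}\tag{$P_k$}
\Delta\le C_k\,\theta\big(L^{2-k}+u(z)L^{1+\alpha}\big)\quad\text{whenever }|z|\le r,\ L\le r .
\end{equation}
Our goal is $(P_0)$, which contains \eqref{eq:qg} as the case $z=0$, $t=\frac12$.

\section{A Three-Point Maximum Principle}\label{sec:3pt}

In this section $\psi=\psi(L,z)$ is a positive function, and
\[
\Phi=\Delta-\theta\,\psi(L,z)
\]
has a local maximum at a triple with $|z|<R$, $L<R$ and $0<t<1$. All quantities are evaluated at this triple. We first consider a maximum on the boundary.

\begin{Lemma}\label{lem:bdy}
Suppose that $z_n=0$ and $\psi=\Psi(L,z_n,u(z))$, where $\Psi(L,s,w)$ is $C^1$. Then
\[
-\big(\Psi_s+\phi(z)\Psi_w\big)\le C_*\big(L^{1+\alpha}+L|\psi_L|\big),
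\]
where $C_*$ depends only on $\Lambda$, $\beta$ and $\phi$.
\end{Lemma}

\begin{proof}
For small $\tau>0$, replace $z$ by $z+\tau\beta(z)$ and $v$ by $v+\tau(\beta(x)-\beta(y))$. This is again a triple, because $\beta_n=1$, and $L$ changes by $O(\tau L)$. The new endpoints are $x+\tau\beta(x)-\tau b$ and $y+\tau\beta(y)-\tau b$, where
\[
b=t\beta(x)+(1-t)\beta(y)-\beta(z)=O(\theta L^{1+\alpha}).
\]
By the boundary condition and the Lipschitz bound, the increment of $\Delta$ is at least
\[
\tau\big(t\phi(x)+(1-t)\phi(y)-\phi(z)\big)-\tau\Lambda|b|-o(\tau)\ge-C\tau\theta L^{1+\alpha}-o(\tau).
\]
The increment of $\psi$ is at most $\tau(\Psi_s+\phi(z)\Psi_w+CL|\psi_L|)+o(\tau)$. Since $\Phi$ does not increase, the lemma follows.
\end{proof}

For an interior maximum we introduce
\[
M=\frac{\psi}{L^2},\qquad\Gamma=2-\frac{L\psi_L}{\psi}.
\]

\begin{Lemma}\label{lem:int}
Suppose that $z_n>0$, that $\psi$ is $C^2$, and that
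\begin{equation}\label{eq:h1}
\psi_{LL}\ge0,\qquad(\psi/L)_{LL}\le0 .
\end{equation}
Suppose also that there are $E>0$ and $\sigma\in\R^n$ such that
\begin{gather}
L|\sigma|\le E,\qquad L|D_z\psi|+L^2|D_z\psi_L|\le E\psi,\label{eq:h2}\\
\frac{d^2}{d\tau^2}\Big|_{\tau=0}\psi\big(L(1+\tau\sigma\cdot\zeta),z+\tau\zeta\big)\le E\big(u_{\zeta\zeta}(z)+M^{1-n}\zeta_n^2\big)\quad\text{for all }\zeta\in\R^n.\label{eq:h3}
\end{gather}
Then $\Gamma\le C(E+L^\alpha)$, where $C$ depends only on $n$ and $f$.
\end{Lemma}

\begin{proof}
Put $\omega=\psi/L$, so that $\omega_L=M(1-\Gamma)$. By \eqref{eq:h1}, $0\le\psi_{LL}\le2M(1-\Gamma)$. In particular $\Gamma\le1$, so we may assume that $\Gamma\ge0$ and that $E+L^\alpha$ is small. Let $e=v/L$, and let $X,Y,Z$ be the Hessians of $u$ at $x,y,z$. By symmetry we may assume $t\le\frac12$.

\textbf{Step 1.} We slide one point at a time along the line. Let $a=|x-z|$ and $b=|y-z|$, and let $\Phi_0$ be the maximal value. Keep $y,z$ fixed and vary $a$. The function
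\[
L(\Phi-\Phi_0)=b\,u(z+ae)+a\,u(y)-(a+b)(u(z)+\Phi_0)-ab\,\omega(a+b,z)
\]
has a local maximum, so $X_{ee}\le2\omega_L+a\omega_{LL}\le2\omega_L$. The same argument applies at $y$. Hence
\begin{equation}\label{eq:XY}
X_{ee},\ Y_{ee}\le2M(1-\Gamma).
\end{equation}
Now keep $x,y$ fixed and replace $z,t$ by $z+\tau e$, $t+\tau/L$. The second derivative test gives
\[
Z_{ee}\ge2M-2|\psi_e|/L-\theta\psi_{ee}.
\]
By \eqref{eq:h3} with $\zeta=e$, together with \eqref{eq:h1} and \eqref{eq:h2}, we have $\psi_{ee}\le EZ_{ee}+2E^2M$. Therefore
\begin{equation}\label{eq:Z}
Z_{ee}\ge2M(1-CE).
\end{equation}

\textbf{Step 2.} Vary $v$ with $z,t$ fixed. On horizontal vectors we obtain $(1-t)X+tY\le D_v^2\psi\le2MI$. So the horizontal block $X'$ of $X$ is at most $4MI$, and $(X^{-1})_{nn}=\det X'/f(x)\le CM^{n-1}$. Equivalently,
\begin{equation}\label{eq:nn}
M^{1-n}e_n\otimes e_n\le CX .
\end{equation}

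\textbf{Step 3.} Replace $z,v$ by $z+\tau\zeta$, $(1+\tau\sigma\cdot\zeta)v$. Then $x$ and $y$ move by $\tau P\zeta$ and $\tau Q\zeta$, where
\[
P\zeta=\zeta+(1-t)(\sigma\cdot\zeta)v,\qquad Q\zeta=\zeta-t(\sigma\cdot\zeta)v .
\]
The second derivative test and \eqref{eq:h3} give
\[
N:=tP^TXP+(1-t)Q^TYQ\le Z+\theta E\big(Z+M^{1-n}e_n\otimes e_n\big).
\]
Since $(P\zeta)_n=\zeta_n$ and $\theta\le t$, \eqref{eq:nn} implies $\theta M^{1-n}e_n\otimes e_n\le CN$. Hence $N\le(1+CE)Z$.

The vectors $Pe$ and $Qe$ are multiples of $e$ of length at most $1+E$. So \eqref{eq:XY} and \eqref{eq:Z} give $N_{ee}\le(1+CE)(1-\Gamma)Z_{ee}$. Thus all eigenvalues of $N$ relative to $Z$ are at most $1+CE$, and the smallest is at most $(1+CE)(1-\Gamma)$. It follows that
\[
\det N\le(1+CE)(1-\Gamma)f(z).
\]
On the other hand $\det P,\det Q\ge1-E$, and the concavity of $\log\det$ yields
\[
\det N\ge(1-E)^2f(x)^tf(y)^{1-t}\ge(1-CE-CL^\alpha)f(z).
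\]
The lemma follows from the last two inequalities.
\end{proof}

\section{Pogorelov Type Estimates up to the Boundary}\label{sec:pog}

By \eqref{eq:norm} we can fix first $\delta\in(0,1)$ and then $h_0\in(0,\delta/(32C_*))$ so that
\[
\delta R+h_0<\min\Big\{1,\min_{z\in B_R^+,\,|z|=R}u(z)\Big\},\qquad|\phi|\le\frac\delta2\ \text{ on }B_R^+\cap\{z_n=0,\ u\le h_0\}.
\]
For $0\le h\le h_0$ let
\[
H=h+\delta z_n-u(z),\qquad\xi=L/H .
\]
In this section we consider only triples with $H>0$. They satisfy $|z|<R$ and $H\le\min\{1,z_n+h\}$.

Let $q(\xi)=1+(1+\xi^{\alpha/2})^{-1}$. Direct differentiation shows that $\xi q$ is concave, that $\xi^2q$ is convex, and that
\begin{equation}\label{eq:q}
1\le q\le2,\qquad0\le-\frac{\xi q'}q\le\frac18,\qquad-\frac{\xi q'}q\ge c\,\xi^{\alpha/2}\ \text{ for }\xi\le1 .
\end{equation}
Our barriers have the form $\psi=\psi_1+\psi_2$, where
\begin{equation}\label{eq:bar}
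\psi_1=KH^{1-\eps}(z_n+h)^{2\eps}\xi^2q(\xi),\qquad\psi_2=A\xi^{1+\kappa},
\end{equation}
and $K\ge1+2\Lambda/R$, $A\ge0$, $\kappa\in(0,1)$, $0\le\eps\le\delta/16$. We write $\psi_H$ for the derivative in $H$ with $L$, $z_n+h$ and $A$ fixed. Then
\begin{equation}\label{eq:basic}
\psi_1\ge K\frac{L^2}H(z_n+h)^\eps\ge KL^2H^{\eps-1},\qquad\frac\psi2\le-H\psi_H\le2\psi,\qquad0\le L\psi_L\le2\psi .
\end{equation}

If $\Phi=\Delta-\theta\psi$ has a positive supremum, then it is attained, also when $h$ is allowed to vary and $A$ depends continuously on $h$. Indeed, on a set $\{\Phi\ge c\}$, \eqref{eq:lip} bounds $\theta L$ from below and gives $\psi\le2\Lambda L$. Then \eqref{eq:basic} bounds $H$ from below and gives $L<R$. In particular Section \ref{sec:3pt} applies at the maximum.

\begin{Lemma}\label{lem:alt}
Let $0<h\le h_0$. At a positive maximum of $\Phi$ the following hold.
\begin{enumerate}
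\item[(a)] If $z_n=0$, then $\psi\le16C_*\delta^{-1}HL^{1+\alpha}$.
\item[(b)] If $z_n>0$ and $\xi\le1$, then
\[
\xi^{\alpha/2}+\frac{\psi_2}\psi\le C\Big(\xi^\alpha+\eps\frac{L^2M^n}{H^2}\Big),
\]
where $C$ is independent of $K,A,\eps,h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Here $H\le h$ and $u(z)<h_0$, so $|\phi(z)|\le\delta/2$. The left side in Lemma \ref{lem:bdy} is
\[
-(\delta-\phi(z))\psi_H-\frac{2\eps\psi_1}h\ge\Big(\frac\delta4-2\eps\Big)\frac\psi H\ge\frac{\delta\psi}{8H}.
\]
The right side is at most $C_*L^{1+\alpha}+2C_*\psi$, and $2C_*\le\delta/(16H)$ by the choice of $h_0$.

(b) Condition \eqref{eq:h1} follows from the properties of $q$. Take $\sigma=DH/H$. Then \eqref{eq:h2} holds whenever $E\ge C\xi$.

Put $a=\sigma\cdot\zeta$ and $b=\zeta_n/(z_n+h)$. Along the path in \eqref{eq:h3}, $L$ becomes $L(1+\tau a)$, while $H$ becomes $H(1+\tau a)-\frac12\tau^2u_{\zeta\zeta}+o(\tau^2)$. The common factor $1+\tau a$ does not change $\xi$. So the left side of \eqref{eq:h3} equals
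\begin{align*}
&-\psi_Hu_{\zeta\zeta}+\psi_1\frac{d^2}{d\tau^2}\Big|_{\tau=0}(1+\tau a)^{1-\eps}(1+\tau b)^{2\eps}\\
&\qquad=-\psi_Hu_{\zeta\zeta}+\psi_1\big(\eps(1-\eps)(4ab-a^2)-2\eps(1-2\eps)b^2\big)
\le\frac{2\psi}Hu_{\zeta\zeta}+\frac{4\eps\psi}{H^2}\zeta_n^2 .
\end{align*}
Since $\psi\le2\Lambda L$, Lemma \ref{lem:int} applies with $E=C\xi+4\eps L^2M^nH^{-2}$. Finally $L\le\xi\le1$, and by \eqref{eq:q},
\[
\Gamma=-\frac{\xi q'}q\,\frac{\psi_1}\psi+(1-\kappa)\frac{\psi_2}\psi\ge c\Big(\xi^{\alpha/2}+\frac{\psi_2}\psi\Big).\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:pog}
Let $B=32C_*/\delta$. There is $K_1$ such that, for $0\le h\le h_0$ and all triples with $H>0$,
\begin{equation}\label{eq:pog}
\Delta\le\theta\Big(K_1\frac{L^2}H+Bh^{2+\alpha}\xi^{1+\alpha}\Big).
\end{equation}
If $u|_{\pom}$ is $C^{1,\gamma}$ near $0$ for some $\gamma\in(0,1)$, then $(P_{1-\gamma})$ holds.
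\end{Proposition}

\begin{proof}
By continuity we may assume $h>0$. Take $\eps=0$, $\kappa=\alpha$ and $A=Bh^{2+\alpha}$ in \eqref{eq:bar}, and suppose that $\Phi$ has a positive maximum.

If $z_n=0$, then $H\le h$, so $\psi_2\ge BHL^{1+\alpha}$. This contradicts Lemma \ref{lem:alt}(a). If $z_n>0$, we use $\psi_1\le2\Lambda L$, which gives $\xi\le2\Lambda/K$. For large $K$ this contradicts Lemma \ref{lem:alt}(b). Hence $\Phi\le0$, and \eqref{eq:pog} holds with $K_1=2K$.

For the second assertion, choose $R$ at the outset so small that the trace is $C^{1,\gamma}$ on $B_{3R}^+\cap\{x_n=0\}$. Take $\eps=0$, $h=h_0$, $\kappa=\gamma$ and $A$ large. When $z_n=0$ we have $\Delta\le C\theta L^{1+\gamma}\le\theta\psi_2$. A positive maximum with $z_n>0$ is excluded as before. Since $H\ge h_0/2$ near $0$, we obtain $\Delta\le C\theta L^{1+\gamma}$ there.
\end{proof}

Optimizing \eqref{eq:pog} in $h$ gives $(P_k)$ with $k=\frac{1-\alpha}2$. At the critical exponent we need slightly more. We obtain it by treating $h$ as a further variable in the maximum principle.

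\begin{Proposition}\label{prop:crit}
If $\alpha=\frac{n-2}{n+2}$, then $(P_k)$ holds for some $k<\frac{1-\alpha}2$.
\end{Proposition}

\begin{proof}
Take $K=2K_1$, $\kappa=\alpha$ and $A=2Bh^{2+\alpha}$ in \eqref{eq:bar}. We claim that if $\eps>0$ is small, then $\Phi\le0$ for all $h\in[0,h_0]$. In the proof of this claim the constants are independent of $\eps$.

Suppose that $\Phi$ has a positive maximum with respect to the triple and $h$ together. There \eqref{eq:pog} gives $\psi_1+\frac12\psi_2<K_1L^2/H$. By \eqref{eq:basic} it follows that
\begin{equation}\label{eq:small}
1\le M\le\frac{2K_1}H,\qquad H\le z_n+h\le2^{-1/\eps}.
\end{equation}
In particular $h<h_0$ for small $\eps$. The total derivative of $\psi$ in $h$ is
\[
\psi_H+\frac{2\eps\psi_1}{z_n+h}+(2+\alpha)\frac{\psi_2}h .
\]
The sum of the first two terms lies between $-2\psi/H$ and $-\psi/(4H)$. The last term vanishes at $h=0$, so the maximum has $h>0$. Therefore the derivative is zero, and
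\[
\rho:=\frac hH\approx\frac{\psi_2}\psi\le1 .
\]
Consequently $ML^2=\psi\le C\psi_2/\rho\le C\rho^{1+\alpha}HL^{1+\alpha}$, that is, $L^{1-\alpha}\le C\rho^{1+\alpha}H/M$. We raise this to the power $\frac{n+2}2$ and use the value of $\alpha$ to get
\[
L^2\le C\rho^n(H/M)^{\frac{n+2}2}.
\]
Together with \eqref{eq:small}, this gives
\[
\xi^2\le CH^{\frac{n-2}2}\le C\,2^{-\frac1{2\eps}},\qquad\frac{L^2M^n}{H^2}\le C\rho^n(MH)^{\frac{n-2}2}\le C\frac{\psi_2}\psi .
\]
If $z_n>0$, these bounds contradict Lemma \ref{lem:alt}(b) for small $\eps$. The case $z_n=0$ is excluded by Lemma \ref{lem:alt}(a), as before. This proves the claim.

Fix such an $\eps$. For small $|z|$ and $L$, choose $h=2u(z)+L^p$ with $p=\frac{1-\alpha}{2-\eps}$. Then $H\ge\frac\delta2(z_n+h)$, so
\[
\psi\le C\big(L^2h^{\eps-1}+hL^{1+\alpha}\big)\le C\big(L^{2-p(1-\eps)}+u(z)L^{1+\alpha}\big).
\]
This is $(P_k)$ with $k=p(1-\eps)<\frac{1-\alpha}2$.
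\end{proof}

\section{Quadratic Growth and $C^{2,\alpha}$ Regularity}\label{sec:qg}

We now improve the exponent $k$. The error coming from the boundary condition is absorbed in a thin layer, whose width depends on $L$.

\begin{Proposition}\label{prop:iter}
Suppose that $(P_k)$ holds for some $k<\min\{\frac{2\alpha}{n-2},1-\alpha\}$. Then $(P_0)$ holds.
\end{Proposition}

\begin{proof}
It suffices to show that $(P_k)$ implies $(P_{k'})$ whenever
\begin{equation}\label{eq:kk}
0\le k'<k,\qquad k'>(n-1)k-2\alpha .
\end{equation}
Indeed, with $d=\frac{2\alpha}{n-2}-k$ we may take $k'=\max\{0,k-d/2\}$. Since $d$ increases at each step, we reach $0$ after finitely many steps.

By \eqref{eq:kk} there are $a\in(0,\alpha)$ and $p>0$ such that
\begin{equation}\label{eq:p}
1-\alpha-k'+a<p<1+\alpha-(n-1)k-a .
\end{equation}
Let $r<R$ and $C_k$ be as in $(P_k)$, and fix $B_1>2C_k\sup|\phi|+C_*(1+4C_k)$. For a small $L_0\in(0,r)$, we consider triples with $|z|\le r$, $L\le L_0$, and the barrier $\psi=\psi_0+\psi_1+\psi_2$, where now
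\[
\psi_0=C_kL_0^{k'-k}L^{2-k'}(2-L^a),\qquad\psi_1=2C_ku(z)L^{1+\alpha},\qquad\psi_2=B_1L^{1+\alpha+p}e^{-z_n/L^p}.
\]
The constants below are independent of $L_0$. For small $L$,
\[
2\psi_0-L\psi_0'\ge cL^a\psi_0,\qquad L^3(\psi_0/L)''\le-cL^a\psi_0,\qquad L^2\psi_0''\ge c\psi_0 .
\]
By the first inequality in \eqref{eq:p}, for $j=0,1,2$ we have
\[
L^j|\partial_L^j\psi_2|\le CL^{1+\alpha+p}=o(L^a\psi_0)\quad\text{as }L\to0 .
\]
Hence, for small $L_0$, condition \eqref{eq:h1} holds and $cL^a\le\Gamma\le1$.

Suppose that $\Phi=\Delta-\theta\psi$ is positive somewhere. By \eqref{eq:lip} it attains its maximum, and there $(P_k)$ gives $\psi_0+\frac12\psi_1+\psi_2<C_kL^{2-k}$. Therefore
\[
L<L_0,\qquad M\le2C_kL^{-k},\qquad u(z)\le L_0^{1-\alpha-k}.
\]
For small $L_0$, the last inequality and \eqref{eq:norm} imply $|z|<r$. So Section \ref{sec:3pt} applies.

If $z_n=0$, then Lemma \ref{lem:bdy} gives
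\[
(B_1-2C_k\phi(z))L^{1+\alpha}\le C_*(L^{1+\alpha}+2\psi)\le C_*(1+4C_k)L^{1+\alpha},
\]
contrary to the choice of $B_1$. If $z_n>0$, we have $L|D_z\psi|+L^2|D_z\psi_L|\le CL^{2+\alpha}\le CL^\alpha\psi$ and
\[
D_z^2\psi\le2C_kL^{1+\alpha}D^2u(z)+B_1L^{1+\alpha-p}e_n\otimes e_n .
\]
Lemma \ref{lem:int} with $\sigma=0$ then gives
\[
cL^a\le\Gamma\le C\big(L^\alpha+L^{1+\alpha-p-(n-1)k}\big).
\]
By \eqref{eq:p} this is impossible for small $L_0$. Hence $\Phi\le0$, and $(P_{k'})$ follows.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Suppose that $u$ is strictly convex at $0$.

In Theorem \ref{thm:1} the assumptions on the data remain true with $\alpha$ replaced by $\frac{n-2}{n+2}$. For this value $\frac{1-\alpha}2=\frac{2\alpha}{n-2}$, so Propositions \ref{prop:crit} and \ref{prop:iter} apply. In Theorem \ref{thm:2} we may assume $\gamma<1$. Then $1-\gamma<\frac{2\alpha}{n-2}<1-\alpha$, so Propositions \ref{prop:pog} and \ref{prop:iter} apply.

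In both cases $(P_0)$ with $z=0$ and $t=\frac12$ gives
\[
u(x',0)+u(-x',0)\le C|x'|^2\quad\text{for small }|x'|.
\]
Since $u$ is nonnegative and bounded, \eqref{eq:qg} follows. Theorem A, with the original $\alpha$, gives $u\in C^{2,\alpha}(0)$.

Conversely, let $u\in C^{2,\alpha}(0)$, and let $\ell$ and $Q$ be the affine and quadratic parts of its expansion. Then $r^{-2}(u-\ell)(rx)\to Q(x)$ locally uniformly in $\{x_n>0\}$ as $r\to0$. So $Q$ is convex, and $\det D^2Q=f(0)>0$ by the weak continuity of Monge-Amp\`ere measures. Thus $Q$ is positive definite, and $u$ is strictly convex at $0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem \ref{thm:3}. We take $x_0=0$ and $\Om\subset\{x_n>0\}$. The notation for triples is no longer used, and we write $t=x_n$.

\subsection{Proof of Theorem \ref{thm:3}(i)}
We construct a solution in the half space that is invariant under an anisotropic scaling. Related uses of such scalings and of the partial Legendre transform, for the obstacle problem, can be found in \cite{HH}.

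Since $0<\alpha<\frac{n-2}{n+2}$, there is $j\in(0,1)$ with $\alpha=\frac{(n-2)j}{2+nj}$. Put $m=1+\frac{n-2}2j$, $l=m+j$ and $d=l+m=2+(n-1)j$. Then
\begin{equation}\label{eq:exps}
\frac{d-1}l=1+\alpha,\qquad\frac dl=2-\frac{2\alpha}{n-2}.
\end{equation}

\textbf{Step 1.} For $p\ge0$ and $t>0$ we solve
\begin{equation}\label{eq:r}
r_{tt}+\big((r/p)^{n-2}r_p\big)_p=0
\end{equation}
in the form $r=t^l\rho(y)$, $y=pt^{-m}$. Set $z=y\rho'/\rho$, $w=y^n\rho^{2-n}$ and $\zeta=l-mz$, and let a dot denote $y\frac d{dy}$. Then \eqref{eq:r} becomes
\begin{equation}\label{eq:sys}
\dot w=w\big(n-(n-2)z\big),\qquad(1+m^2w)\dot z=w\zeta(1-\zeta)-(n-1)z(z-1).
\end{equation}
The point $(w,z)=(0,1)$ is a saddle with eigenvalues $2$ and $1-n$. Its unstable manifold is an analytic curve
\[
z=1+\frac{j(1-j)}{n+1}w+O(w^2).
\]
On this curve there is a solution $w=y^2+O(y^4)$ which is analytic in $y^2$. So $\rho=y(y^2/w)^{1/(n-2)}$ is odd and analytic near $0$, with $\rho'(0)=1$.

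Because $0<j<1$, the orbit enters the strip $\{w>0,\ 1<z<l/m\}$. It cannot leave, since $\dot z>0$ on $z=1$ and $\dot z<0$ on $z=l/m$. In the strip we have $0<\zeta<j$ and $2/m<\dot w/w<2$. Hence the solution exists for all $y>0$, and $w\ge cy^{2/m}$ for $y\ge1$.

\textbf{Step 2.} We extend $r$ to $t=0$. Write $s=y^{-1/m}=tp^{-1/m}$ and $r=p^{l/m}\eta(s)$. Then $s\eta'/\eta=\zeta$, and \eqref{eq:sys} gives
\[
s\frac{d\zeta}{ds}=\zeta(1-\zeta)+O(s^2)\quad\text{for }0<s\le1 .
\]
Since $0<\zeta<j$, we get $(s^{j-1}\zeta)'\ge-Cs^j$, and so $\zeta\le Cs^{1-j}$. Then
\[
(\zeta/s)'=-(\zeta/s)^2+O(1)\ge-Cs^{-j}(\zeta/s)-C,
\]
and Gronwall's inequality shows that $\eta'/\eta=\zeta/s$ is bounded on $(0,1]$. Equation \eqref{eq:r} expresses $(1+m^{-2}s^2\eta^{n-2})\eta''$ as a polynomial in $s,\eta,\eta'$. Therefore $\eta$ extends smoothly to $s=0$, with $\eta(0)>0$.

\textbf{Step 3.} For $t>0$ let
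\[
V(p,t)=\int_0^pr(\tilde p,t)\,d\tilde p-\frac{t^d}{d(d-1)}.
\]
The function $V_{tt}+(V_p/p)^{n-2}V_{pp}$ is independent of $p$ by \eqref{eq:r} and vanishes at $p=0$. So it vanishes identically. This identity and Step 2 show that $V$ is smooth up to $t=0$ for $p>0$. Moreover $V_{pp}>0$ away from the origin, and $V_p(\cdot,t)$ maps $[0,\infty)$ onto itself. Hence
\[
u(x',t)=\sup_{p\ge0}\big(p|x'|-V(p,t)\big)
\]
is smooth on $\{t\ge0\}\setminus\{0\}$. There it satisfies $D^2_{x'}u>0$ and
\[
\det D^2u=-\Big(\frac p{V_p}\Big)^{n-2}\frac{V_{tt}}{V_{pp}}=1,\qquad u(\lambda^lx',\lambda t)=\lambda^du(x',t).
\]
So $u$ is $C^1$ and strictly convex on the closed half space, $Du(0)=0$, and $u(x',0)=c|x'|^{d/l}$ with $c>0$.

Let $\pom$ be the graph $t=g(x')$ near $0$. Since $l>1$ and $Dg(0)=0$, the functions $\lambda^{-1}g(\lambda^lx')$ tend to zero smoothly on $\{\frac12\le|x'|\le2\}$ as $\lambda\to0$. By homogeneity and \eqref{eq:exps}, the functions $U=u|_{\pom}$ and $\phi=D_\nu u|_{\pom}$ therefore satisfy
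\[
|D^iU|\le C|x'|^{d/l-i},\qquad|D^i\phi|\le C|x'|^{1+\alpha-i}\qquad(i=0,1,2),
\]
and $U\ge c|x'|^{d/l}$. Thus $\phi\in C^{1,\alpha}$ and $U\in C^{1,1-\frac{2\alpha}{n-2}}$. Since $d/l<2$, we have $u\notin C^{2,\alpha}(0)$. \qed

\subsection{Proof of Theorem \ref{thm:3}(ii)}
Write $x=(x_1,y,t)$ with $y\in\R^{n-2}$. After an affine change of variables, the given line is the $x_1$-axis and $e_n\in\Om$. We add a square to Pogorelov's example \cite{P} in dimension $n-1$. Let
\[
u=b(x_1)|y|^q+\frac{t^2}2,\qquad q=2-\frac2{n-1}\in(1,2),\qquad b=1+\mu x_1^2 .
\]
For small $\mu>0$ the function $u$ is convex and $C^1$ on $\bar\Om$. It is an Aleksandrov solution with the smooth positive right-hand side
\[
f=q^{n-2}b^{n-3}\big((q-1)bb''-qb'^2\big).
\]
We have $Du(0)=0$, and $u$ vanishes in $\bar\Om$ only at $0$. So $u$ is strictly convex at $0$. Since $u\ge|y|^q$, it is not in $C^{2,\alpha}(0)$.

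Let $\chi(y)$ be a cutoff function equal to $1$ near $y=0$, and put
\[
\beta=e_n-x+\chi(y)\Big(1+\frac{x_1b'}{qb}\Big)(0,y,0).
\]
This field is oblique if the support of $\chi$ is small. Near $\{y=0\}$ we have $\beta\cdot Du=t(1-t)$, and elsewhere $u$ is smooth. Hence $\phi=\beta\cdot Du$ is smooth. \qed

\subsection{Proof of Theorem \ref{thm:3}(iii)}
Write again $x=(x_1,y,t)$. For a small $\mu>0$ put
\[
a=1+\frac{n-2}2\mu,\qquad\kappa=\frac{a-1}2,\qquad\vartheta=\frac{a+\mu}2,\qquad W(y,t)=t^a+|y|^2t^{-\mu}.
\]
Then $0<\kappa<\frac12<\vartheta<1$, and $D^2W>0$ for $t>0$. We first construct the solution, and then choose the domain as a superlevel set of $u_t-x_1^2$.

\textbf{Step 1.} Consider the Cauchy problem
\[
\det D^2u=1,\qquad u=W,\quad u_1=0\quad\text{on }\{x_1=0\}.
\]
It is noncharacteristic, because the coefficient of $u_{11}$ is $\det D^2W$. Fix $N$ with $N^2>2a/\mu$. The Cauchy--Kovalevskaya theorem gives a unique analytic solution near $\{x_1=0,\ |y|\le N,\ t=1\}$.

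The problem is invariant under $x_1\mapsto-x_1$ and, by the choice of $a$, under $u\mapsto\lambda^{-a}u(x_1,\lambda^\vartheta y,\lambda t)$. By uniqueness the solution has these symmetries. So for some small $r_0>0$ it extends by scaling to the convex set
\[
D=\{|x_1|<r_0,\ t>0,\ |y|<Nt^\vartheta\}.
\]
There $D^2u>0$ and $u=W+x_1^2G$, where $G$ is analytic, positive, and has the same homogeneity as $u$. In particular $0<u\le Ct^a$, and we set $u(0)=0$.

\textbf{Step 2.} In $D$, the inequality $u_t\ge x_1^2$ is equivalent to
\begin{equation}\label{eq:dom}
(1-G_t)\,x_1^2t^{-2\kappa}+\mu|y|^2t^{-2\vartheta}\le a .
\end{equation}
Replace $(x_1,y,t)$ by $(\lambda^\kappa x_1,\lambda^\vartheta y,\lambda t)$. The only change in \eqref{eq:dom} is that $G_t$ becomes $\lambda^{a-1}G_t(\lambda^\kappa x_1,y,t)$. So in $\{\frac12\le t\le2\}$ the rescaled boundaries converge smoothly, as $\lambda\to0$, to
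\[
\Sigma=\{x_1^2t^{-2\kappa}+\mu|y|^2t^{-2\vartheta}=a\}.
\]

We claim that $\Sigma$ has positive principal curvatures if $\mu$ is small. Its horizontal slices are ellipsoids. Their support function in a fixed direction is $\sqrt S$, where $S=A_1t^{2\kappa}+A_2t^{2\vartheta}$ with $A_1,A_2\ge0$ not both zero. It suffices to show $(\sqrt S)''<0$. With $w=A_2t^{2\vartheta}/S\in[0,1]$, this inequality reads
\[
\mu\big[2\vartheta nw-(n-2)(1-2\kappa)(1-w)\big]<\big(2\kappa(1-w)+2\vartheta w\big)^2 .
\]
For $w\le\frac18$ and small $\mu$ the left side is negative, because $n<7(n-2)$. For $w\ge\frac18$ the left side is $O(\mu)$ and the right side is at least $\frac1{64}$. This proves the claim.

\textbf{Step 3.} For small $t_0>0$, let $\mathcal K$ consist of the origin and the points of $D$ that satisfy \eqref{eq:dom} and $t\le t_0$. By Step 2, each set $\mathcal K\cap\{t\ge\tau\}$ with $0<\tau<t_0$ is compact, connected and locally convex, and hence convex. So $\mathcal K$ is convex.

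Since $\Sigma$ has no vertical tangent plane, the lower boundary of $\mathcal K$ is a graph $t=g(x')$. It is smooth and positively curved away from $0$. Undoing the scaling, we find that at points where $g(x')=t$,
\[
|x'|\ge ct^\vartheta,\qquad|Dg|\le Ct^{1-\vartheta},\qquad|D^2g|\le Ct^{1-2\vartheta}.
\]
Given two points, let $t$ be the larger of their heights. We use the bound on $D^2g$ if their distance is less than $ct^\vartheta$, and the bound on $Dg$ otherwise. This gives $g\in C^{1,\frac1\vartheta-1}$.

Let $\Om$ be obtained by intersecting the interior of $\mathcal K$ with a small ball centered at $0$ and rounding off the edge. We can do this so that $\Om$ is strictly convex, $\bar\Om\subset\mathcal K$, and $\pom$ is smooth away from $0$. Choose a smooth oblique field $\beta$ equal to $e_n$ near $0$. Then $\phi=D_\beta u$ equals $x_1^2$ on $\pom$ near $0$. This includes the origin, since $u(te_n)=t^a$. So $\phi$ is the restriction of a smooth function.

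The solution $u$ is strictly convex on $\bar\Om$, and $0\in\partial u(0)$. On $\pom$ we have $u\le Ct^a\le C|x|^{a/\vartheta}$. As $\mu\to0$, we have $a\to1$ and $\vartheta\to\frac12$. We may therefore choose $\mu$ so that
\[
\frac1\vartheta-1\ge\alpha,\qquad\frac a\vartheta\ge2-\eps,\qquad a<1+\eps .
\]
Since $u(te_n)=t^a$, the function $u$ is not $C^{1,\eps}$ at $0$. \qed

\begin{thebibliography}{99}

\bibitem{C1} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990), 129--134.

\bibitem{C2} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.

\bibitem{HH} H. Han and G. Huang, Regularity of free boundary for Monge-Amp\`ere obstacle problem up to the boundary, arXiv:2610.08351.

\bibitem{HLT} J.-Y. Hung, J. Liu and N. S. Trudinger, A new approach to interior estimates for fully nonlinear elliptic equations, arXiv:2610.15457.

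\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26--78.

\bibitem{JT} H. Jian and X. Tu, Boundary $C^{2,\alpha}$ regularity for the oblique boundary value problem of Monge-Amp\`ere equations, arXiv:2111.09765.

\bibitem{LTU} P.-L. Lions, N. S. Trudinger and J. Urbas, The Neumann problem for equations of Monge-Amp\`ere type, Comm. Pure Appl. Math. 39 (1986), 539--563.

\bibitem{Ly} Y. Lyu, On the Neumann problem for the $k$-Hessian equation in uniformly convex domains, arXiv:2612.06290.

\bibitem{P} A. V. Pogorelov, The Minkowski Multidimensional Problem, Winston, Washington, 1978.

\bibitem{U} J. Urbas, Oblique boundary value problems for equations of Monge-Amp\`ere type, Calc. Var. Partial Differential Equations 7 (1998), 19--39.

\bibitem{W} X.-J. Wang, Oblique derivative problems for the equations of Monge-Amp\`ere type, Chinese J. Contemp. Math. 13 (1992), 13--22.

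\end{thebibliography}

\end{document}
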